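\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\gl{\mathfrak{gl}}
\def\sll{\mathfrak{sl}}
\def\pgl{\mathfrak{pgl}}
\def\psl{\mathfrak{psl}}
\def\osp{\mathfrak{osp}}
\def\e{\varepsilon}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\pr{\operatorname{pr}}

\begin{document}

\begin{center}
{\LARGE\bf Rigid and non-rigid $\gl_{m|n}(\C)$- and $\osp_{m|2n}(\C)$-flag supermanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the rigid flag supermanifolds of $\gl_{m|n}(\C)$ for $m,n\ge5$ and of $\osp_{m|2n}(\C)$ for $m\ge 9$, $n\ge4$, with no restriction on the flag type. In the general linear case Bott's rigidity theorem fails for large classes of flags, including all complete flags except the two distinguished types. In the orthosymplectic case it fails for exactly one flag type.
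\end{abstract}

\section{Introduction}

Two classical theorems describe the tangent sheaf $\mathcal T$ of a flag manifold $X$. The first says that, with a few exceptions, $H^0(X,\mathcal T)$ consists of fundamental vector fields. The second, due to Bott \cite{Bott}, says that $H^1(X,\mathcal T)=0$, so that the complex structure of $X$ cannot be deformed.

Both questions arise for the flag supermanifolds of Manin \cite{Man}. Their vector fields were studied by Onishchik and Serov and then by Vishnyakova, see \cite{OS,V2,V4} and the references there. This paper is about the second question. We call a compact complex supermanifold {\it rigid} if $H^1(X,\mathcal T)=0$. It is known that $\mathbb{CP}^{1|n}$, $n\ge4$, and $\mathbf{Gr}_{2|2,1|1}$ are not rigid \cite{Va,BO}. Onishchik \cite{On} proved that $\mathbf{Gr}_{m|n,k|l}$ is rigid if $0<k<m$, $0<l<n$ and $(k,l)$ avoids six values. Vishnyakova \cite{V3} extended this to longer flags by induction on the length, under corresponding restrictions on the flag type. Isotropic super-Grassmannians of maximal type were considered in \cite{OS}. More recently, Sam and Snowden \cite{SS} computed the cohomology of the structure sheaf of super-Grassmannians, and Sam \cite{Sam} treated a range of tensor bundles on them.

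We consider all flag types. Let $\mathbf F^{m|n}_{k|l}$ be the supermanifold of flags
$$
\C^{m|n}=U_0\supset U_1\supset\dots\supset U_r\supset U_{r+1}=0,\qquad \dim U_i=k_i|l_i,\quad r\ge1,
$$
with strict inclusions. The quotients $U_{i-1}/U_i$ are the {\it blocks}. A block of dimension $a|b$ is {\it mixed} if $ab\neq0$, and {\it pure} otherwise. Put
$$
\Sigma^+=\{(k_i,\,n-l_i)\}_{1\le i\le r},\qquad \Sigma^-=\{(m-k_i,\,l_i)\}_{1\le i\le r}.
$$
We call the following five sets {\it exceptional triples}:
\begin{equation}\label{triples}
\begin{gathered}
\{(2,0),(2,1),(1,1)\},\qquad \{(1,1),(1,2),(0,2)\},\\
\{(2,0),\sigma,(0,2)\},\quad\text{where }\sigma=(2,1),\ (2,2)\text{ or }(1,2).
\end{gathered}
\end{equation}

The induction over superbundles used in \cite{V2,V3} needs control of the functions and vector fields on every fiber, and this is lost for general flags. We work instead with $H^1(X,\mathcal T)$ as a module over the supergroup. The Borel--Weil--Bott theorem bounds its highest weights along a lattice path attached to the flag type. Combined with odd reflections, this leaves only a few possible simple submodules, and we compute their multiplicities by Frobenius reciprocity. Our main results are as follows.

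\begin{theorem}\label{A}
Let $m,n\ge5$ and $X=\mathbf F^{m|n}_{k|l}$.
\begin{enumerate}
\item If $(0,0)\in\Sigma^+\cup\Sigma^-$, then $X$ is rigid.
\item If $\Sigma^+\cup\Sigma^-$ contains $(1,0)$ or $(0,1)$, but not $(0,0)$, then $X$ is not rigid.
\item If $\Sigma^+\cup\Sigma^-$ contains none of these three points, and $\Sigma^+$ or $\Sigma^-$ contains an exceptional triple, then $X$ is not rigid.
\item In all remaining cases
$$
H^1(X,\mathcal T)\simeq\begin{cases}0,&\text{if some block is mixed},\\ \pgl_{m|n}(\C),&\text{if all blocks are pure}.\end{cases}
$$
If all blocks are pure, $X$ has a deformation over a neighborhood of $0$ in the superspace $\pgl_{m|n}(\C)$ whose Kodaira--Spencer map is bijective.
\end{enumerate}
\end{theorem}

In particular, for $m,n\ge5$ a supermanifold of complete flags is rigid only if its flags contain a subspace of dimension $m|0$ or $0|n$. A super-Grassmannian is rigid unless $k|l$ is $1|n$, $0|n-1$, $m-1|0$ or $m|1$.

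\begin{theorem}\label{B}
Let $m\ge9$, $n\ge4$, and let $X$ be a connected supermanifold of isotropic flags in the orthosymplectic superspace $\C^{m|2n}$. Then $X$ is rigid, with one exception. If $X$ consists of the two-step flags of dimensions $1|0$ and $1|1$, then $H^1(X,\mathcal T)\simeq\osp_{m|2n}(\C)$.
\end{theorem}

The example $\mathbf{Gr}_{2|2,1|1}$ shows that some bound on the ranks is needed in Theorem \ref{A}. We do not treat smaller ranks or Manin's two other series. In cases 2 and 3 of Theorem \ref{A} we prove that $H^1(X,\mathcal T)\ne0$, but we do not compute the whole group.

\section{Preliminaries}

\subsection{Flag supermanifolds and homogeneous bundles}

Let $G$ be $\GL_{m|n}(\C)$ or the connected supergroup $\operatorname{SOSp}_{m|2n}(\C)$. Denote its Lie superalgebra by $\g$, its underlying group by $G_0$, and its standard module by $V$. Modules are algebraic and finite dimensional, and we ignore changes of parity. The spaces $\Hom$ and $\Ext$ contain elements of both parities. Symmetric and exterior powers of $V$ are taken in the super sense. We write $V(\mu)$ for the simple $G_0$-module with highest weight $\mu$.

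A flag supermanifold is a quotient $X=G/P$, where $\p$ is the sum of the non-positive eigenspaces of a real $G_0$-dominant element $h$ of the Cartan subalgebra. Let $\mathfrak l$ be the centralizer of $h$. A $P$-module $E$ defines a homogeneous bundle on $X$, whose cohomology we denote by $H^i(E)$. The modules $\C$ and $T=\g/\p$ give $\mathcal O$ and $\mathcal T$. We abbreviate $H^i(T)$ to $H^i$.

Holomorphic and algebraic cohomology agree, and $H^i(\,\cdot\,)$ are the derived functors of induction, see \cite{Pen,GS}. Hence for a $G$-module $M$ we have $\Hom_G(M,H^0(E))=\Hom_P(M,E)$ and an exact sequence
\begin{equation}\label{five}
\begin{split}
0\to\Ext^1_G(M,H^0(E))\to\Ext^1_P(M,E)&\to\Hom_G(M,H^1(E))\\
&\to\Ext^2_G(M,H^0(E))\to\Ext^2_P(M,E),
\end{split}
\end{equation}
natural in $M$ and $E$. The last map is restriction to $P$ followed by the evaluation $H^0(E)\to E$.

The cohomology of $P$ is that of $\p$ relative to $\mathfrak l_{\bar0}$. The cohomology of $G$ is that of $\g$ relative to $\g_{\bar0}$. Thus a $k$-cochain of $G$ with values in $M$ is a $G_0$-equivariant homogeneous polynomial map $\omega:\g_{\bar1}\to M$ of degree $k$, and $(d\omega)(x)=x\cdot\omega(x)$.

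\begin{lemma}\label{triv}
We have $H^k(P,T)=0$ for all $k$, and $H^1(P,\C)=0$. If $\mathfrak l$ is purely even, then $H^k(P,\C)=0$ for all $k>0$.
\end{lemma}

\begin{proof}
Cochains are $h$-invariant. The eigenvalues of $h$ are positive on $T$ and non-negative on $\p^*$. So there are no cochains with values in $T$, and those with values in $\C$ are cochains of $\mathfrak l$ relative to $\mathfrak l_{\bar0}$. Finally, $0$ is not a weight of $\mathfrak l_{\bar1}$.
\end{proof}

It follows that $\Ext^k_P(M,T)$ does not change when a trivial submodule or quotient of $M$ is removed.

\subsection{The Borel--Weil--Bott theorem}

Let $\e_1,\dots,\e_{\bar m},\delta_1,\dots,\delta_n$ be the standard basis of weights, where $\bar m=m$ for $\gl$ and $\bar m=[m/2]$ for $\osp$. In the second case we may assume that all of them are non-negative on $h$. Arrange them in one sequence along which $h$ does not increase, keeping the order of the $\e$'s and of the $\delta$'s. When the values are equal, put the $\delta$'s first.

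Read each $\e$ as a move $(1,0)$ and each $\delta$ as a move $(0,1)$. This gives a lattice path $\Gamma$ from $(0,0)$ to $(\bar m,n)$. For a weight $\nu=(a|b)=\sum a_i\e_i+\sum b_j\delta_j$ and a $G$-module $L$ put
$$
\nu(s,t)=a_1+\dots+a_s+b_1+\dots+b_t,\qquad \Phi_L(s,t)=\max_\nu\nu(s,t),
$$
where $\nu$ runs over the weights of $L$. The sequence defines a Borel subalgebra. If $L$ is simple, its highest weight for this Borel subalgebra is the highest weight of a $G_0$-submodule, and it coincides with $\Phi_L$ along $\Gamma$.

The next lemma uses the standard passage to the retract, as in \cite{Pen,On,GS}.

\begin{lemma}\label{bwb}
Let $E=\C$ or $T$. Put $d=0$ for $E=\C$. For $E=T$ put $d=1$ in the case $\gl$ and $d=2$ in the case $\osp$. If $V(\mu)$ occurs in $H^0(E)$, then $\mu\le d$ on $\Gamma$. If $V(\mu)$ occurs in $H^1(E)$, then there is a simple root $\alpha$ of $\g_{\bar0}$ such that $\mu\le d$ at all points of $\Gamma$ where $\alpha$ vanishes.
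\end{lemma}

\begin{proof}
Filter the sheaf by the powers of the ideal generated by odd functions. The quotients are homogeneous bundles on the underlying manifold $X_0$, and the sum of their fibers is $\bigwedge(T_{\bar1}^*)\otimes E$. The roots of $T$ are non-negative on $\Gamma$, and the weights of $E$ are at most $d$ there. So all weights of this fiber are at most $d$ on $\Gamma$. By the Borel--Weil--Bott theorem, one of them equals $\mu$ in the case of $H^0$, and $\mu-(\langle\mu,\alpha^\vee\rangle+1)\alpha$ for some simple $\alpha$ in the case of $H^1$.
\end{proof}

\subsection{Cohomology of tensor modules}

The following computation is a variant of the usual computation of stable cohomology by invariant theory \cite{Fu}. For $G=\GL_{m|n}(\C)$ write an odd matrix as $x=x_++x_-$, where $x_+:V_{\bar1}\to V_{\bar0}$, and put $\kappa(x)=\operatorname{tr}(x_+x_-)$.

\begin{lemma}\label{tensor}
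{\rm(a)} Let $G=\GL_{m|n}(\C)$, $m,n\ge5$. Then $H^1(G,\C)=H^3(G,\C)=0$ and $H^2(G,\C)=\C\kappa$. For $a\le2$ and $k\le4$,
$$
H^k(G,(\End V)^{\otimes a})=H^k(G,\C)\otimes\big((\End V)^{\otimes a}\big)^G .
$$

{\rm(b)} Let $G=\operatorname{SOSp}_{m|2n}(\C)$, $n\ge3$. Then $H^k(G,V^{\otimes a})=0$ if $1\le k\le3$ and $k+a\le\min(6,m-2)$.
\end{lemma}

\begin{proof}
Apply the two fundamental theorems of invariant theory \cite{Weyl} to the factors of $G_0$. In (a) the cochains of degree at most $k+1$ involve at most four pairs of indices for each factor. In (b) they involve at most seven indices, and fewer than $m$, for each factor. So complete contractions span the invariants and satisfy no relations.

A basis of cochains is therefore obtained as follows. Divide the tensor factors into pairs. Put in each pair an operator $x^j$ or $\pi x^j$, where $\pi$ is the parity operator. Multiply by a monomial in the traces of $x^{2j}|_{V_{\bar0}}$. In (b) only even $j$ occur in the traces, because $x^2|_{V_{\bar0}}\in\mathfrak{so}_m$.

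The differential vanishes on the traces and satisfies the Leibniz rule. On one pair it is the supercommutator with $x$:
$$
d(x^j)=(1-(-1)^j)x^{j+1},\qquad d(\pi x^j)=-(1+(-1)^j)\pi x^{j+1}.
$$
The cohomology of this complex is spanned by $x^0$. The K\"unneth formula gives the result.
\end{proof}

\section{Rigidity of $\gl_{m|n}(\C)$-flag supermanifolds}

In this section $m,n\ge5$, and $I$ is the identity matrix. We write $\pgl=\gl/\C I$ and $\psl=\sll/(\sll\cap\C I)$, and denote by $\pr$ the projection of $\gl$ onto $\pgl$ or $T$. The module $\psl$ is simple and is the socle of $\pgl$. The fundamental vector fields form a submodule $\pgl\subset H^0$.

Apply Lemma \ref{tensor} to the sequence $0\to\C\to\gl\to\pgl\to0$. We get
\begin{equation}\label{ext}
\begin{gathered}
\Ext^k_G(\C,\pgl)=0\quad(k\le3),\\
\Ext^1_G(\gl,\pgl)=0,\qquad \Ext^2_G(\gl,\pgl)=\C\,\kappa\cdot\pr .
\end{gathered}
\end{equation}
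By the first equality, the last two also hold with $\psl$ in place of $\gl$.

We use the grading $\g=\g_-\oplus\g_0\oplus\g_+$, where $\g_+=\Hom(V_{\bar1},V_{\bar0})$, and the induced grading of $\p$. The {\it degree} of a weight $(a|b)$ is $z=\sum a_i$. Since $I$ acts trivially on $H^i$, all weights below satisfy $\sum b_j=-z$. The Kac module
$$
K(\mu)=U(\g)\otimes_{U(\g_0+\g_+)}V(\mu)
$$
has a unique simple quotient $L(\mu)$. The degrees occurring in $L(\mu)$ form an interval with upper end $z(\mu)$.

The subspace $U_i$ is spanned by the last $k_i$ even and the last $l_i$ odd basis vectors. Thus $(i,j)\in\Sigma^+$ means that a block ends at the point $(m-i,j)$ of $\Gamma$. We use two symmetries.
\begin{itemize}
\item The {\it change of parity} $V\mapsto\Pi V$ changes the sign of $z$. It interchanges $\Sigma^+$ and $\Sigma^-$, up to the order of the coordinates.
\item The {\it transposition} $V\mapsto\Pi V^*$ preserves $z$. It acts on $\Gamma$ by $(s,t)\mapsto(n-t,m-s)$ and on $\Sigma^+$ by $(i,j)\mapsto(j,i)$.
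\end{itemize}
The list (\ref{triples}) is invariant under $(i,j)\mapsto(j,i)$. Until Proposition \ref{corner} we assume that
\begin{equation}\label{N}
(0,0),\ (1,0),\ (0,1)\notin\Sigma^+\cup\Sigma^- .
\end{equation}

\subsection{Simple subquotients}

Let $s_*$ be the number of $\e$'s preceding $\delta_1$ in our sequence, and $t_*$ the number of $\delta$'s preceding $\e_m$. The weight $\delta_1$ begins a block and $\e_m$ ends one. So (\ref{N}) gives $s_*\le m-2$ and $t_*\ge2$. Hence the points
$$
Q_1=(s_*,1),\qquad Q_2=(m-1,t_*)
$$
of $\Gamma$ differ in both coordinates.

Call a point {\it bad} for $L$ if $\Phi_L\ge2$ there. A simple root of $\g_{\bar0}$ is non-zero only on one horizontal or vertical line. By Lemma \ref{bwb}, {\it if $L$ is a composition factor of $H^0$ or $H^1$, then no two bad points of $\Gamma$ differ in both coordinates}. Put
$$
\theta=\e_1-\delta_n,\qquad \mu_2=\delta_1+\delta_2-\e_{m-1}-\e_m,
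$$
so that $L(\theta)=\psl$.

\begin{lemma}\label{small}
Let $L=L(\mu)$ be a composition factor of $H^0$ or $H^1$.

{\rm(a)} If $z(\mu)\ge-1$ and the lowest degree in $L$ is at most $1$, then $L=\C$ or $\psl$.

{\rm(b)} If $\mu$ has the form $\delta_j+\delta_{j'}-\e_i-\e_{i'}$, then $\mu=\mu_2$. Moreover, up to transposition, $s_*=m-2$, and either $t_*=2$, or $t_*\ge3$ and $(1,1)\in\Sigma^+$.
\end{lemma}

\begin{proof}
Write $\mu=(a|b)$, $z=z(\mu)$ and $A_s=a_1+\dots+a_s$. The sequence $A_s$ is concave. Apply successively the odd reflections in $\e_m-\delta_1,\dots,\e_{s+1}-\delta_1$, see \cite[\S1.4]{CW}. We obtain a weight of $L$ whose first $s$ coordinates are $a_1,\dots,a_s$ and whose $\delta_1$-coordinate $\beta_s$ is given by
$$
\beta_m=b_1,\qquad \beta_{s-1}=\begin{cases}\beta_s,&a_s+\beta_s=0,\\ \beta_s+1,&a_s+\beta_s\ne0.\end{cases}
$$
Therefore $\Phi_L(s,1)\ge A_s+\beta_s$.

(a) Suppose first that $|z|\le1$ and $\mu\ne0,\theta$. Then $A_s\ge0$ for $s<m$. We claim that $(s,1)$ is bad for every $s\le m-2$. This is clear if $b_1\ge2$.

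Let $b_1=1$. As $a_1\ge0$, we have $\beta_0\ge2$. If $\beta_{m-2}\ge2$, we are done. Otherwise $a_{m-1}=a_m=-1$, so $A_{m-2}=z+2\ge1$, and $A_s\ge1$ for $1\le s\le m-2$.

Let $b_1\le0$. Then $b=0$ or $b=-\delta_n$. Since $\mu\ne0,\theta$, we have $a_1\ge1$ and $a_m\le-1$. Hence $\beta_{m-1}=1$, $\beta_0\ge2$, and $A_s\ge1$ for $1\le s<m$. The claim follows.

By transposition $(m-1,t)$ is bad for every $t\ge2$. So both $Q_1$ and $Q_2$ are bad, which is impossible. This proves (a) for $z\le1$. The change of parity proves it when the lowest degree is at least $-1$.

In the remaining case $L$ has components of degrees $2$ and $-2$. A dominant weight of degree $2$ is at least $2$ at the points with $s\ge2$, $t\le n-2$. A dominant weight of degree $-2$ is at least $2$ at the points with $s\le m-2$, $t\ge2$. So every point outside the squares $\{s,t\le1\}$ and $\{s\ge m-1,\ t\ge n-1\}$ is bad. The first such point of $\Gamma$ has $s,t\le2$, and the last has $s,t\ge3$. This is again impossible.

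(b) There are four dominant weights of this form, and $A_s=0$ for $s\le m-2$. If $\mu\ne\mu_2$, then $b_1=2$, or $b_1=1$ and $a_m=-2$. In both cases $\beta_{m-1}\ge2$, so $Q_1$ is bad. Transposition permutes these three weights, so $Q_2$ is bad as well. Hence $\mu=\mu_2$.

For $\mu_2$ the points $(s,1)$ with $s\le m-3$ are bad. By transposition, so are the points $(m-1,t)$ with $t\ge3$. The point $(m-2,2)$ is bad because $\mu_2(m-2,2)=2$. Thus $s_*=m-2$ or $t_*=2$.

Suppose that $s_*=m-2$ and $t_*\ge3$. Then $Q_2$ is bad, so $(m-2,2)\notin\Gamma$. Hence $\Gamma$ passes through $(m-2,1)$, $(m-1,1)$, $(m-1,2)$. An $\e$ followed by a $\delta$ ends a block, so $(1,1)\in\Sigma^+$.
\end{proof}

\begin{lemma}\label{kac}
If $z(\mu)\le-2$, then $\Ext^k_G(K(\mu),\pgl)=0$ for $k\le2$.
\end{lemma}

\begin{proof}
By Shapiro's lemma this group is $\Hom_{G_0}(V(\mu),H^k(\g_+,\pgl))$. A $k$-cochain of $\g_+$ is a polynomial map $\omega:\g_+\to\pgl$ of degree $k$, and $d\omega(x)=[x,\omega(x)]$. We must show that a cocycle is a coboundary if it takes values in $\g_-$ and $k=1,2$, or in $\g_0/\C I$ and $k=2$. We use the fact that a polynomial of degree $j$ which vanishes on all matrices of rank at most $j$ is zero.

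In the first case $x\omega(x)$ and $\omega(x)x$ equal the same scalar $c(x)$, where $\deg c\le3$. This scalar vanishes when $\operatorname{rk}x\le3$, so $c=0$. Taking $x$ of maximal rank, we get $\omega=0$.

For the second case, note that {\it $xD(x)=0$ implies $D=0$ for any matrix-valued polynomial $D$ of degree at most $2$}. Indeed, take $x=x'+\tau\,e\otimes\varphi$, where $\operatorname{rk}x'\le2$ and $e\notin\operatorname{Im}x'$. Then $\varphi D(x)=0$ for $\tau\ne0$, and so $\varphi D(x')=0$ for every covector $\varphi$. The same holds for the equation $A(x)x=0$.

Now write $\omega=(A,D)$ with values in $\gl(V_{\bar0})\oplus\gl(V_{\bar1})$, so that $Ax=xD$. We may assume that $\omega$ lies in the isotypic component of $V(\mu)$, where $\mu=(a|b)$. If $a_1>0$, then $V(\mu)$ does not occur in $S^2(\g_+^*)\otimes\gl(V_{\bar1})$. Hence $D=0$, and then $A=0$. The case $b_n<0$ is symmetric.

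Otherwise $V(\mu)\subset\g_-\otimes\g_-$. By the first fundamental theorem,
$$
A=c(x)+xy(x),\qquad D=c'(x)+y'(x)x,
$$
where $c,c'$ are scalars and $y,y':\g_+\to\g_-$ are linear. Then $x\big(c-c'+(y-y')x\big)=0$, so $c-c'+(y-y')x=0$. Taking $x$ of rank at most $2$ gives $c=c'$, and then $y=y'$. Thus $\omega=cI+dy$.
\end{proof}

\subsection{Main case}

We need the vector fields first. Under somewhat different restrictions on the flag type, the next statement is the main theorem of \cite{V2}.

\begin{proposition}\label{h0}
Under condition {\rm(\ref{N})} we have $H^0=\pgl$.
\end{proposition}

\begin{proof}
Let $L(\mu)$ be a simple submodule of $H^0/\pgl$. If $z(\mu)\le-2$, then $\Hom_P(K(\mu),T)=0$, since $T$ has degrees $-1,0,1$. With Lemma \ref{kac} this gives $\Hom_G(K(\mu),H^0/\pgl)=0$, a contradiction. So $z(\mu)\ge-1$. By the change of parity, the lowest degree of $L(\mu)$ is at most $1$. By Lemma \ref{small}, $L(\mu)$ is $\C$ or $\psl$.

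We have $\Hom_P(\C,T)=0$. The $P$-module $\psl$ is generated by a root vector, so $\dim\Hom_P(\psl,T)=1$. Thus for both modules every map to $H^0$ has image in $\pgl$. By (\ref{ext}), neither module maps non-trivially to $H^0/\pgl$.
\end{proof}

\begin{lemma}\label{lift}
$\Ext^1_P(\sll,T)=0$. Hence the same holds for $\gl$ and $\psl$.
\end{lemma}

\begin{proof}
Denote our sequence of weights by $\chi_1,\dots,\chi_N$, where $N=m+n$. Let $f_i\in\p$ be a root vector of $\chi_{i+1}-\chi_i$. Consider an extension $0\to T\to E\to\sll\to0$. All non-zero weights of $E$ are roots. Lift the highest root vector of $\sll$ to a vector $v$ of weight $\chi_1-\chi_N$. The positive root vectors of $\mathfrak l$ kill $v$. So the submodule $E'$ generated by $v$ is spanned by monomials in the $f_i$ applied to $v$, and it maps onto $\sll$.

Suppose that such a monomial gives a non-zero vector of weight $\chi_i-\chi_j$, $i<j$. Then all intermediate weights are positive roots. Hence the monomial is a shuffle of $f_{i-1}\cdots f_1$ and $f_j\cdots f_{N-1}$. The factors of the first product supercommute with those of the second. So every positive root has multiplicity one in $E'$. Since all weights of $T$ are positive roots, $E'\cap T=0$ and the extension splits.
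\end{proof}

Suppose that all blocks are pure. By \cite{V1} we have $H^0(X,\mathcal O)=\C$. Lemma \ref{triv} and (\ref{five}) then give
$$
H^1(X,\mathcal O)^G\simeq H^2(G,\C)=\C\kappa .
$$
Let $\eta$ be the class corresponding to $\kappa$.

\begin{proposition}\label{main}
Assume that $\Hom_G(K(\mu),H^1)=0$ whenever $z(\mu)\le-2$, and that the same holds after the change of parity. If some block is mixed, then $H^1=0$. Otherwise $v\mapsto\eta v$ is an isomorphism $\pgl\to H^1$.
\end{proposition}

\begin{proof}
By (\ref{five}), (\ref{ext}) and Lemma \ref{triv}, we have $\Hom_G(\C,H^1)=0$. For $M=\gl$ or $\psl$, Lemma \ref{lift} identifies $\Hom_G(M,H^1)$ with the kernel of
$$
\C\,\kappa\cdot\pr\longrightarrow\Ext^2_P(\gl,T).
$$

Suppose that some block is mixed. Choose an even and an odd basis vector in one block, so that the other basis vectors do not all lie in one block. This is possible: if there are only two blocks and one has dimension $1|1$, we use the other. Restrict to the subgroup $\GL_{1|1}(\C)\subset P$ acting on the chosen vectors. Some root vector of $T$ involves neither of them, and it spans a trivial direct summand of both $\gl$ and $T$. The corresponding component of $\kappa\cdot\pr$ is the non-zero class $\kappa\in H^2(\GL_{1|1}(\C),\C)$. So the kernel is zero. In this case put $N=0$.

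Suppose that all blocks are pure. By the naturality of (\ref{five}) with respect to $\pr:\gl\to T$, the map $v\mapsto\eta v$ in $\Hom_G(\gl,H^1)$ is sent to $\kappa\cdot\pr\ne0$. So this map is non-zero. As $H^1$ has no trivial submodule, it is non-zero on $\sll$, and it embeds $\pgl$ in $H^1$. Let $N$ be its image.

In both cases $\Hom_G(L,N)=\Hom_G(L,H^1)$ and $\Ext^1_G(L,N)=0$ for $L=\C,\psl$. So $H^1/N$ contains neither module. By the hypothesis and Lemma \ref{kac}, every simple submodule of $H^1/N$ satisfies the assumptions of Lemma \ref{small}(a). Hence $H^1=N$.
\end{proof}

\subsection{Exceptional cases}

Let $x_{ij}$ be the matrix entries of $x\in\g_+$, and let $Y_{ji}\in\g_-$ be the matrix unit of weight $\delta_j-\e_i$. We realize $V(\mu_2)$ as the space of quadratic forms on $\g_+$ spanned by the $2\times2$ minors. Its highest vector is
$$
v_0=x_{m-1,1}\,x_{m,2}-x_{m-1,2}\,x_{m,1}.
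$$

\begin{proposition}\label{exc}
Assume {\rm(\ref{N})}. There is a weight $\mu$ with $z(\mu)\le-2$ and $\Hom_G(K(\mu),H^1)\ne0$ if and only if $\Sigma^+$ contains an exceptional triple.
\end{proposition}

\begin{proof}
By (\ref{five}), Proposition \ref{h0} and Lemma \ref{kac},
$$
\Hom_G(K(\mu),H^1)=\Ext^1_P(K(\mu),T).
$$
An extension of $K(\mu)$ by $T$ splits uniquely as a graded space, since $K(\mu)$ has degrees at most $-2$ and $T$ has degrees at least $-1$. Only the action of $\p_+$ on the component of degree $-2$ can fail to respect this splitting. So the group vanishes if $z(\mu)\le-3$. If $z(\mu)=-2$, it is the space of $P_0$-equivariant maps
$$
y:\p_+\otimes V(\mu)\to\g_-/\p_-
$$
for which every $x\in\p_+$ acts with square zero. On the components of degrees $-2$ and $-3$ this means
\begin{equation}\label{cocycle}
[x,y(x,v)]\in\p_0,\qquad y(x,[x,u]v)=0\qquad(x\in\p_+,\ u\in\g_-,\ v\in V(\mu)).
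\end{equation}

{\it Necessity.} Let $y\ne0$. The highest vector generates the $P_0$-module $V(\mu)$, so $y$ does not vanish on it. Hence $\mu$ is a weight of $\g_-\otimes\g_-$. Also $L(\mu)$ is a composition factor of $H^1$, so Lemma \ref{small}(b) applies. Thus $\mu=\mu_2$, we may assume $(2,0)\in\Sigma^+$, and
$$
y(x,v_0)=c_1x_{m-1,1}Y_{2,m}+c_2x_{m,2}Y_{1,m-1}+c_3x_{m-1,2}Y_{1,m}+c_4x_{m,1}Y_{2,m-1}.
$$

Let $t_*=2$, so that $(0,2)\in\Sigma^+$. Suppose that $\Sigma^+$ contains none of $(2,1)$, $(2,2)$, $(1,2)$. Then either $\g_-=\p_-$, or $(1,1)\in\Sigma^+$. In the latter case $\g_-/\p_-$ is spanned by $Y_{1,m}$, and $x_{m-1,2}=0$ on $\p_+$. In both cases $y(x,v_0)=0$, a contradiction.

Let $t_*\ge3$ and $(1,1)\in\Sigma^+$. Then the last two terms vanish. Take $x\in\p_+$ with $x_{m-1,1}=x_{m,3}=1$ and all other entries zero, and take $u=Y_{2,m}$. Then $[x,u]$ is a root vector of $\delta_2-\delta_3$, so $v_0=[x,u]v$ for some $v$. By (\ref{cocycle}), $c_1Y_{2,m}\in\p_-$. Only the second term remains, so $Y_{1,m-1}\notin\p_-$. This means that $(2,1)\in\Sigma^+$.

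{\it Sufficiency.} We take $\mu=\mu_2$ and $y(x,v)=v(x)\rho(x)$, where $\rho:\p_+\to\g_-/\p_-$ is a $P_0$-equivariant rational map of degree $-1$. Since $[[x,u],x]=0$, the form $[x,u]v$ vanishes at $x$. So the second condition in (\ref{cocycle}) holds automatically.

Suppose that $\Sigma^+$ contains $(2,0)$, $(2,1)$, $(1,1)$. The only non-zero entries of $x\in\p_+$ are $x_{m-1,1}$ and entries of the last row. Hence every $v(x)$ is divisible by $x_{m-1,1}$. The function $x_{m-1,1}$ on $\p_+$ and the non-zero vector $Y_{1,m-1}\in\g_-/\p_-$ are $P_0$-semi-invariants of the same weight. Put
$$
\rho(x)=Y_{1,m-1}/x_{m-1,1}.
$$
The matrix $[x,Y_{1,m-1}]$ is even and lower triangular, so it lies in $\p_0$. Also $v_0\ne0$ on $\p_+$, because $t_*\ge2$. So $y$ is a non-zero solution. The second triple in (\ref{triples}) follows by transposition.

Suppose that $\Sigma^+$ contains $(2,0)$ and $(0,2)$. Then $\p_+$ lies in the $2\times2$ submatrix with rows $m-1,m$ and columns $1,2$. Its generic element is invertible as a $2\times2$ matrix, and every $v(x)$ is a multiple of $\det x$. The group $P_0$ acts on $\p_+$ and $\g_-/\p_-$ through the two corresponding diagonal $2\times2$ submatrices. Put $\rho(x)=x^{-1}$. Then $[x,x^{-1}]$ is diagonal, and $y(x,v_0)$ is the adjugate of $x$. Its second term is non-zero if $(2,1)$ or $(2,2)$ lies in $\Sigma^+$. Its first term is non-zero if $(1,2)\in\Sigma^+$.
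\end{proof}

We now drop condition (\ref{N}).

\begin{proposition}\label{corner}
If $\Sigma^+$ contains $(1,0)$ or $(0,1)$, but not $(0,0)$, then $H^1\ne0$.
\end{proposition}

\begin{proof}
Here $\p_+$ is contained in one row or one column, and $(m-1,1)\in\Gamma$. The cocycle $(x,v)\mapsto v(x)$ defines a class $\Delta\in\Ext^2_G(K(\mu_2),\C)$. It restricts to zero on $P$, because all $2\times2$ minors vanish on $\p_+$.

Put $\mu=\mu_2+\theta$, and let $E_\theta\in\g_+$ be a root vector of $\theta$. There is a homomorphism $K(\mu)\to K(\mu_2)\otimes\gl$ sending the highest vector to $v_0\otimes E_\theta$. Pull $\Delta\otimes\operatorname{id}$ back along it, and push the result forward along $\gl\to H^0$. We get a class
$$
\omega\in\Ext^2_G(K(\mu),H^0)
$$
whose image in $\Ext^2_P(K(\mu),T)$ is zero. By (\ref{five}) it suffices to show that $\omega\ne0$.

Under Shapiro's isomorphism, $\omega$ corresponds to the cocycle $v_0(x)E_\theta$ of weight $\mu$ in $H^2(\g_+,H^0)$. If this were a coboundary, $H^0$ would have a weight $\mu+\e_i-\delta_j$. This weight has degree $0$, and both its $\e$-part and its $\delta$-part are non-zero. So $H^0$ would contain some $V(\nu)$ with $\nu=(a|b)$, $\sum a_i=\sum b_j=0$, $a\ne0$ and $b\ne0$. Then $\nu(m-1,1)\ge2$, contrary to Lemma \ref{bwb}.
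\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{A}]
In case 1 the supermanifold $X$ is the product of $X_0$ and a superpoint of dimension $0|mn$, see \cite{V1}. The groups $H^1(X_0,\mathcal O_{X_0})$ and $H^1(X_0,\mathcal T_{X_0})$ vanish \cite{Bott}, so $X$ is rigid. Cases 2 and 3 follow from Propositions \ref{corner} and \ref{exc} and the change of parity. The formula in case 4 follows from Propositions \ref{exc} and \ref{main}.

It remains to construct the deformation when all blocks are pure. The product of the determinants of the even blocks is a character $\chi$ of $P$. It defines a homogeneous principal $\C^*$-bundle over $X$. On $P_0$ the character $\chi$ is the restriction of a character of $G_0$, so the underlying space of this bundle is $X_0\times\C^*$. Passing to the covering $X_0\times\C$, we obtain a principal $\C$-bundle $Y\to X$. Let $\partial$ generate the action of $\C$. The action of $\g$ lifts to $Y$ and commutes with $\partial$.

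Therefore the class of $Y$ lies in $H^1(X,\mathcal O)^G$. It is non-zero. Otherwise the line bundle defined by $\chi$ would be trivial, and $G$ would act on its one-dimensional space of sections by a character extending $\chi$. But $d\chi$ is not a multiple of the supertrace. After rescaling $\partial$ we may assume that the class of $Y$ is $\eta$.

Choose $v_i\in\gl$ projecting to a homogeneous basis of $\pgl$. Let $b_i$ be the dual coordinates on a small neighborhood $B$ of $0$ in this superspace. On $Y\times B$ consider the even vector field
$$
D=\partial+\sum b_iv_i .
$$
Let $\mathcal X$ be the ringed space $X_0\times\{0\}\times B_0$ with the sheaf of germs of functions killed by $D$.

Choose a finite covering $\{\mathcal U_\alpha\}$ of $X$ and fiber coordinates $\tau_\alpha$ on $Y$ over $\mathcal U_\alpha$, with $\partial\tau_\alpha=1$, which reduce to one coordinate on $\C$. For small $B$ the function $D\tau_\alpha$ is invertible along $X_0\times\{0\}\times B_0$. So restriction to $\tau_\alpha=0$ identifies $\mathcal X$ locally with $\mathcal U_\alpha\times B$, and $\mathcal X\to B$ is a deformation of $X$. To first order in $b$, a function $f$ on $\mathcal U_\alpha$ extends to $f-\tau_\alpha\sum b_iv_i(f)$. The cocycle $\tau_\alpha-\tau_\beta$ represents $\eta$. Hence the Kodaira--Spencer map sends $\partial/\partial b_i$ to $\pm\eta v_i$, and it is bijective by Proposition \ref{main}.
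\end{proof}

\section{Rigidity of $\osp_{m|2n}(\C)$-flag supermanifolds}

Now $G=\operatorname{SOSp}_{m|2n}(\C)$ and $\g=\Lambda^2V$. In the ranks considered, $V$ and $\Lambda^2V$ are simple, and $S^2V$ has exactly one non-trivial composition factor.

\subsection{Simple subquotients}

We use the following facts from \cite[\S\S2.1, 2.4]{CW}. Simple $G$-modules are labelled by $(n|\bar m)$-hook partitions $\lambda$, in some cases with a sign when $m$ is even. For $s<\bar m$, the number $\Phi_L(s,t)$ is the number of boxes of $\lambda$ in the union of the first $t$ rows and the first $s$ columns. The partitions with at most two boxes give the composition factors of $\C$, $V$, $\Lambda^2V$ and $S^2V$.

\begin{lemma}\label{ospsmall}
{\rm(a)} If $m\ge9$ and $n\ge4$, then every composition factor of $H^0$ or $H^1$ occurs in $\C$, $V$, $\Lambda^2V$ or $S^2V$.

{\rm(b)} If $m\ge7$ and $n\ge3$, then $H^1(P,\End V)=0$.
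\end{lemma}

\begin{proof}
(a) Let $L$ be a composition factor, and let $\mu$ be its highest weight for the Borel subalgebra defined by $\Gamma$. Let $Q=(s,t)$ be the point of $\Gamma$ with $s+t=3$, and put $Q'=(\bar m,n)$. Under our bounds no simple root of $\g_{\bar0}$ is non-zero at both points. By dominance $\mu(Q)\le\mu(Q')$. So Lemma \ref{bwb} gives $\Phi_L(Q)=\mu(Q)\le2$. Every partition of $3$ lies in the union of its first $t$ rows and first $s$ columns. Hence $\lambda$ has at most two boxes.

(b) Apply the same argument to $E=\C$ and the point with $s+t=1$. For any composition factor $L$ of $H^0(\C)$ or $H^1(\C)$ we get $\Phi_L(1,0)\le0$ or $\Phi_L(0,1)\le0$. Then a simple factor of $\g_{\bar0}$ acts trivially on $L$, so $L=\C$.

By Lemmas \ref{triv} and \ref{tensor}, the groups $H^1(P,\C)$, $H^1(G,\C)$ and $H^2(G,\C)$ vanish. Hence $H^0(\C)=\C$, and (\ref{five}) gives $H^1(\C)=0$. Now (\ref{five}) gives $H^1(P,\End V)=H^1(G,\End V)=0$.
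\end{proof}

\subsection{Reduction to the first block}

\begin{proposition}\label{block}
Let $m\ge9$ and $n\ge4$.

{\rm(a)} We have $\dim\Hom_P(\Lambda^2V,T)=1$. The space $\Hom_P(S^2V,T)$ is zero unless $X$ is the Grassmannian of subspaces of dimension $0|1$, and then it is one-dimensional. The space $\Hom_P(V,T)$ is zero unless $m$ is odd and $X$ is the Grassmannian of maximal isotropic subspaces.

{\rm(b)} We have $\Ext^1_P(V,T)=\Ext^1_P(S^2V,T)=0$. The space $\Ext^1_P(\Lambda^2V,T)$ is one-dimensional for the two-step flags of dimensions $1|0$ and $1|1$, and zero otherwise.
\end{proposition}

\begin{proof}
Let $U$ be the smallest subspace of the flag. Put $W=V/U^\perp$ and $V'=U^\perp/U$. Grade $V=W\oplus V'\oplus W^*$ by the degrees $1,0,-1$. Then
$$
P=(\GL(W)\times P')\ltimes N,\qquad \mathfrak n=(W^*\otimes V')\oplus\Lambda^2W^*,
$$
where $P'$ is the stabilizer of the remaining flag in $G'=\operatorname{SOSp}(V')$. The module $T$ has a filtration with quotients $T'=\g'/\p'$, $W\otimes V'$ and $\Lambda^2W$, of degrees $0$, $1$ and $2$. Here $T'$ is a submodule.

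Let $E$ be a module of degree $e$ on which $N$ acts trivially. Let $C_\bullet$ be the part of degree $e$ in the chain complex $\Lambda^\bullet\mathfrak n\otimes M$. Then
$$
\Ext_P^k(M,E)=\Ext^k_{\GL(W)\times P'}(C_\bullet,E).
$$
In all cases below, the $\GL(W)$-module $\Hom(C_j,E)$ is a sum of direct summands of the modules $\End(W^{\otimes a})$, $a\le2$. These have no first cohomology. Indeed, $W$, $S^2W$ and $\Lambda^2W$ are zero or simple highest weight modules, so they have no self-extensions, and the Casimir operator separates $S^2W$ from $\Lambda^2W$. Therefore, for $k\le1$, the group $\Ext^k_P(M,E)$ is the $k$-th hypercohomology of $P'$ with values in the complex
\begin{equation}\label{inv}
\Hom_{\GL(W)}(C_\bullet,E).
\end{equation}
In the rest of the proof $k\le1$.

{\it Step 1: $M=V$.} For $e=0$ the chain complex is $W^*\otimes V'\otimes W\to V'$, and (\ref{inv}) is exact. So $\Ext^k_P(V,E)=0$ for any $P'$-module $E$ placed in degree $0$. This holds in all ranks. For $e=2$ the chain complex is zero, and for $e=1$ we get $H^k(P',V')$.

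If the flag has further subspaces, then $H^k(P',V')=\Ext^k_{P'}(V',\C)=0$ by the case $e=0$ applied to $V'$. Otherwise $P'=G'$. Then $H^0(G',V')\neq0$ only if $\dim V'=1|0$. The space $\g'_{\bar1}\otimes V'$ has no $G'_0$-invariants unless $\dim V'_{\bar0}=1$, and in that case all $G'$-modules are semisimple. So $H^1(G',V')=0$. This proves the assertions about $V$.

{\it Step 2: $M=FV$, where $F$ is one of $S^2,\Lambda^2$.} Let $F'$ be the other functor. The components of $M$ of degrees $2$, $1$, $0$ are $FW$, $W\otimes V'$ and $(W^*\otimes W)\oplus FV'$.

For $e=2$ we get $\Hom_{\GL(W)}(FW,\Lambda^2W)\otimes H^k(P',\C)$. This vanishes if $k=1$ or $F=S^2$.

For $e=1$ the chain complex is $W^*\otimes V'\otimes FW\to W\otimes V'$. If $FW\ne0$, then (\ref{inv}) is an isomorphism $\End V'\to\End V'$. If $FW=0$, it consists of $\End V'$ in degree $0$.

For $e=0$ the chain complex is
$$
\begin{aligned}
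\Lambda^2(W^*\otimes V')\otimes FW&\to\big((W^*\otimes V')\otimes(W\otimes V')\big)\oplus(\Lambda^2W^*\otimes FW)\\
&\to(W^*\otimes W)\oplus FV'.
\end{aligned}
$$
Pass to $\GL(W)$-coinvariants. The summands $\Lambda^2W^*\otimes FW$ and $W^*\otimes W$ give a subcomplex of trivial $P'$-modules. We may discard it, since $H^*(P',T')=0$. If $FW\ne0$, the quotient is
$$
F'V'\to V'\otimes V'\to FV',
$$
where the maps are non-zero multiples of the inclusion and the projection. This complex is exact. If $FW=0$, its first term is absent.

Consequently, if $FW\neq0$, then $\Ext^1_P(FV,T)=0$. If moreover $F=S^2$, then $\Hom_P(FV,T)=0$.

{\it Step 3: $FW=0$.} This means that $F=\Lambda^2$ and $\dim W=1|0$, or $F=S^2$ and $\dim W=0|1$. The module $V'$ is generated over $P'$ by its highest vector, so $H^0(P',\End V')=\C$. Lemma \ref{ospsmall}(b) applies to $G'$ and gives $H^1(P',\End V')=0$. By Step 2, the exact sequence of $T'\subset T$ becomes
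\begin{equation}\label{last}
0\to\Hom_P(FV,T)\to\C\to\Hom_{P'}(F'V',T')\to\Ext^1_P(FV,T)\to0 .
\end{equation}

We finish (a) first. The module $\Lambda^2V=\g$ is generated over $P$ by a root vector, so $\Hom_P(\Lambda^2V,T)=\C$.

Now let $\dim W=0|1$. If $T'=0$, then $\Hom_P(S^2V,T)=\C$ by (\ref{last}). Conversely, let $\psi:S^2V\to T$ be a non-zero $P$-map. We may assume that it is the identity on $W\otimes V'$. It kills $W^*\otimes W$, since $H^0(P',T')=0$. Apply $\psi$ to the action of $u\in V'\simeq W^*\otimes V'$ on $v\in V'\simeq W\otimes V'$. We get
$$
\psi(uv)=u\wedge v \mod\p',
$$
up to a non-zero constant. The left side is supersymmetric in $u,v$ and the right side is super skew-symmetric. So both vanish, and $T'=0$. This proves (a). The proof did not use Lemma \ref{ospsmall}(b), so the assertions about $\Lambda^2V$ and $S^2V$ in (a) hold for $G'$ as well, provided that $T'\neq0$.

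It remains to read off (b) from (\ref{last}). If $T'=0$, then $\Ext^1_P(FV,T)=0$. Let $T'\ne0$. For $F=S^2$ the first term of (\ref{last}) is zero and the third is one-dimensional, so $\Ext^1_P(S^2V,T)=0$. For $F=\Lambda^2$ the first map is bijective, so
$$
\Ext^1_P(\Lambda^2V,T)=\Hom_{P'}(S^2V',T').
$$
By (a), this is non-zero exactly when the remaining flag is a single subspace of dimension $0|1$, and then it is one-dimensional.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $X$ is neither of the two Grassmannians in Proposition \ref{block}(a). By Lemma \ref{tensor}(b), we have $\Ext^k_G(\C,\g)=0$ for $k\le3$, and $\Ext^k_G(M,\g)=0$ for $k=1,2$ and $M=V,\Lambda^2V,S^2V$. Hence
$$
\Ext^1_G(L,\g)=\Ext^2_G(L,\g)=0
$$
for every simple module $L$ allowed by Lemma \ref{ospsmall}(a). By Lemma \ref{triv} and Proposition \ref{block}(a), $\Hom_G(L,H^0)=\Hom_G(L,\g)$ for these $L$. So $H^0/\g$ has no simple submodule, and $H^0=\g$.

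Now (\ref{five}) gives $\Hom_G(L,H^1)=\Ext^1_P(L,T)$. By Lemma \ref{triv} and Proposition \ref{block}(b), $H^1=0$ unless the flags have dimensions $1|0$ and $1|1$. In that case the socle of $H^1$ is $\g$. Since $\Ext^1_G(L,\g)=0$ for all composition factors $L$ of $H^1$, we get $H^1=\g$.

Every subspace of dimension $0|1$ is isotropic. So the first of the two Grassmannians is $\mathbf{Gr}_{m|2n,0|1}$, which is rigid by Theorem \ref{A}. The second is isomorphic to a connected component of the Grassmannian of maximal isotropic subspaces of $\C^{m+1|2n}$, by intersection with a non-degenerate hyperplane. It is therefore rigid by the case already proved.
\end{proof}

\end{document}
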